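# Axiom R is equivalent to internal stationary reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that stationary reflection to internally unbounded sets (Fleissner's Axiom R), reflection to internally stationary sets, and internal reflection are equivalent. This answers questions of Cox and removes the Continuum Hypothesis from a theorem of Fuchino and Usuba. All three principles follow from simultaneous reflection of two stationary sets. We also prove, with no assumption on cardinal arithmetic, that $\mathsf{WRP}(\omega_{n+1})$ implies $\mathsf{RP}(\omega_n)$ for $2\le n<\omega$.

## 1. Introduction

Call $W$ an *$\aleph_1$-set* if $|W|=\omega_1\subseteq W$. A set $S\subseteq[X]^\omega$ *reflects* to an $\aleph_1$-set $W\subseteq X$ if $S\cap[W]^\omega$ is stationary in $[W]^\omega$. It reflects *internally* if $S\cap W\cap[W]^\omega$ is stationary in $[W]^\omega$.

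Following Foreman and Todorcevic [FT], $W$ is *internally unbounded* (IU), *internally stationary* (IS), or *internally club* (IC) if $W\cap[W]^\omega$ is, respectively, cofinal, stationary, or contains a club in $[W]^\omega$.

The Weak Reflection Principle $\mathsf{WRP}$ says that for each regular $\theta\ge\omega_2$, every stationary subset of $[H_\theta]^\omega$ reflects to some $\aleph_1$-set. The principle $\mathsf{RP}_\Gamma$ requires this set to belong to the class $\Gamma$, and $\mathsf{RP}_{\rm int}$ requires the reflection to be internal. A superscript $k$, where $1\le k\le\omega_1$ is a cardinal, means that any $k$ stationary sets reflect in the stated way to a single $W$. Clearly

$$\mathsf{RP}_{\rm int}\Rightarrow\mathsf{RP}_{\rm IS}\Rightarrow\mathsf{RP}_{\rm IU}\Rightarrow\mathsf{WRP}.\tag{$*$}$$

For regular $\lambda\geq\omega_2$, the local principle $\mathsf{WRP}(\lambda)$ says that every stationary subset of $[\lambda]^\omega$ reflects to an $\aleph_1$-set $W\subseteq\lambda$. The principle $\mathsf{RP}(\lambda)$ requires in addition that the order type of $W$ have cofinality $\omega_1$.

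### Previous results

- Fuchino and Usuba [FU] showed that $\mathsf{RP}_{\rm IU}$ is equivalent to Fleissner's Axiom R [Fl]. They also showed that $\mathsf{RP}_{\rm int}$ is equivalent to their game principle $G^{\downarrow\downarrow}$, and to the form of Strong Chang's Conjecture called Global $\mathsf{SCC}^{\rm cof}_{\rm gap}$ in [C1]. Under CH they obtained the equivalence of all these principles.
- Relative to large cardinals, Krueger [K1] showed that $\mathsf{RP}_{\rm IS}$ does not imply $\mathsf{RP}_{\rm IC}$. Cox [C1] showed that even a diagonal form of $\mathsf{RP}_{\rm int}$ does not imply $\mathsf{RP}_{\rm IC}$. He also showed that $\mathsf{RP}_{\rm IC}$ does not imply $\mathsf{RP}_{\rm IA}$, reflection to internally approachable sets.
- Foreman and Todorcevic [FT, Corollary 20] showed that $\mathsf{WRP}^3$ implies reflection to sets of uniform cofinality $\omega_1$.
- König, Larson and Yoshinobu [KLY] obtained instances of $\mathsf{RP}$ from $\mathsf{WRP}$ under cardinal arithmetic assumptions. For example, $\mathsf{WRP}(\omega_2)$ and $2^{\omega_1}=\omega_2$ together imply $\mathsf{RP}(\omega_2)$. Krueger [K2] showed, relative to large cardinals, that $\mathsf{WRP}(\omega_2)$ alone does not.

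Cox [C1] left open whether either of the first two implications in $(*)$ reverses. In [C2, Question 6.1] he asked which principles in $(*)$, if any, are equivalent, noting that no two were known to be.

### New results

All results are theorems of ZFC.

**Theorem A.** *$\mathsf{RP}_{\rm int}$, $\mathsf{RP}_{\rm IS}$ and $\mathsf{RP}_{\rm IU}$ are equivalent. The same holds for their versions for $k$ sets, for every cardinal $1\le k\le\omega_1$.*

By [FU], Axiom R is therefore equivalent to $G^{\downarrow\downarrow}$ and to Global $\mathsf{SCC}^{\rm cof}_{\rm gap}$. Theorem A also completes the analysis of the Foreman–Todorcevic hierarchy
$$\mathsf{RP}_{\rm IA}\Rightarrow\mathsf{RP}_{\rm IC}\Rightarrow\mathsf{RP}_{\rm IS}\Rightarrow\mathsf{RP}_{\rm IU}.$$
The first two implications are strict, and the third reverses.

**Theorem B.** *$\mathsf{WRP}^{k+1}$ implies $\mathsf{RP}^k_{\rm int}$. In particular, $\mathsf{WRP}^2$ implies Axiom R, and for $k=\omega$ or $k=\omega_1$ the versions for $k$ sets of all four principles in $(*)$ are equivalent.*

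**Theorem C.** *For $2\le n<\omega$, $\mathsf{WRP}(\omega_{n+1})$ implies $\mathsf{RP}(\omega_n)$. Hence $\mathsf{WRP}$ implies $\mathsf{RP}(\omega_n)$ for all such $n$.*

By Krueger's theorem, when $n=2$ the hypothesis of Theorem C cannot be lowered to $\mathsf{WRP}(\omega_2)$.

We do not decide whether $\mathsf{WRP}$ for a single set implies Axiom R, or whether it implies $\mathsf{RP}(\lambda)$ for regular $\lambda>\aleph_\omega$. Proposition 4 restricts the possible counterexamples.

### The method

We use the idea behind Sakai and Switzer's separation of subversion forcing axioms [SS]. In their notion of subcompleteness *above $\mu$*, an embedding of a countable model is replaced by another that agrees with it below $\mu$. Anything arranged below $\mu$ survives the replacement. In [SS], what survives is a master condition.

Here, what survives is membership in a given stationary set. We spend the freedom above $\mu$ on making a supremum of the model encode its part below $\mu$. Any sufficiently closed set containing the model can then decode that part.

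### Conventions

Structures have countable languages. We write $\operatorname{cof}(\omega)$ for the class of ordinals of cofinality $\omega$. A *filtration* of an $\aleph_1$-set $W$ is a continuous increasing sequence $\langle x_i:i<\omega_1\rangle$ of countable sets with union $W$. A set $S$ reflects to $W$ exactly when $\{i:x_i\in S\}$ is stationary.

We use two standard facts about a set $S$ that reflects to $W$.

- If all members of $S$ are elementary substructures of $\mathfrak A$, then so is $W$.
- If $\omega_1\subseteq X$, then $\{y\cap X:y\in S\cap[W]^\omega\}$ is stationary in $[W\cap X]^\omega$.

We also use Solovay's theorem that a stationary subset of a regular uncountable $\theta$ splits into $\theta$ disjoint stationary sets.

## 2. Re-embedding a countable model

The following is a version of the lemma of Jensen [Je] and Fuchs [Fu, Lemma 3.5] used in [SS]. We give a direct proof by a game in the style of Veličković [V].

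**Lemma 1.** *Let $\theta$ be regular, let $\mathfrak A$ be a structure with universe $A\supseteq\theta$, and let $X\subseteq A$ be infinite with $|X|^\omega<\theta$. Let $\chi$ be a sufficiently large regular cardinal, let $M\prec H_\chi$ be countable with $\mathfrak A,X,\theta\in M$, and put $y=M\cap A$.*

*Then there is a club $C\subseteq\theta$ such that for each $\beta\in C\cap\operatorname{cof}(\omega)$ there is an elementary embedding $\pi:\mathfrak A{\restriction}y\to\mathfrak A$ with*
$$\pi{\restriction}(y\cap X)=\mathrm{id},\qquad \pi[y]\cap X=y\cap X,\qquad \sup(\pi[y]\cap\theta)=\beta.$$

*Proof.* Expand $\mathfrak A$ by a predicate for $X$. Let $\mathcal T$ be the collection of all countable sets of formulas in the variables $v_0,v_1,\dots$ with parameters from $X$. Then $\mathcal T\in M$ and $|\mathcal T|<\theta$.

For $\tau\in\mathcal T$ consider the following game $G_\tau$. In round $m$, player I plays an ordinal $\xi_m<\theta$. Player II answers with a finite sequence $s_m$ from $A$, properly extending her previous moves, such that:

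- $s_m$ satisfies in $\mathfrak A$ every formula of $\tau$ whose free variables are among $\{v_i:i<|s_m|\}$;
- some entry of $s_m$ is an ordinal strictly between $\xi_m$ and $\theta$.

Player II wins if she can always move. This game is closed for II, hence determined.

For every $\tau$ such that I wins $G_\tau$, fix a winning strategy $\sigma_\tau$. Regard it as a total function from finite sequences of moves of II into $\theta$. We can choose the family of these strategies in $M$. Since $|\mathcal T|<\theta$, the function $g(p)=\sup_\tau\sigma_\tau(p)$ takes values below $\theta$. It belongs to $M$.

Now enumerate $y$ as $\langle a_i:i<\omega\rangle$, and let $\tau\in\mathcal T$ be the complete type of this sequence over $y\cap X$. Suppose I wins $G_\tau$. Let II play initial segments of $\langle a_i:i<\omega\rangle$ against $\sigma_\tau$. Every finite sequence $p$ of such moves lies in $M$, so
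$$\sigma_\tau(p)<g(p)+1\in y\cap\theta.$$
Thus a long enough initial segment is always a legal answer, a contradiction.

So II has a winning strategy in $G_\tau$. Let $C$ be the club of $\beta<\theta$ such that, as long as I plays below $\beta$, all entries from $\theta$ in her answers are below $\beta$. Given $\beta\in C\cap\operatorname{cof}(\omega)$, let I play a sequence cofinal in $\beta$. The union of II's moves is a realization $\langle b_i:i<\omega\rangle$ of $\tau$ whose entries from $\theta$ have supremum $\beta$. Set $\pi(a_i)=b_i$. The two assertions about $X$ hold because $\tau$ includes the parameters from $y\cap X$ and the predicate for $X$. ∎

## 3. Proof of Theorem A

Fix a regular $\lambda\ge\omega_2$ and a regular $\theta>|H_\lambda|$. Since $[H_\lambda]^\omega\subseteq H_\lambda$, we have $|H_\lambda|^\omega<\theta$. Choose pairwise disjoint stationary sets
$$A_x\subseteq\theta\cap\operatorname{cof}(\omega)\qquad(x\in[H_\lambda]^\omega).$$
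Define a partial function $d$ on $\theta$ by $d(\beta)=x$ for $\beta\in A_x$, and let $\mathfrak D=(H_\theta,\in,d)$. For $S\subseteq[H_\lambda]^\omega$ put
$$S^*=\{y\in[H_\theta]^\omega:\ y\prec\mathfrak D,\ \ y\cap H_\lambda\in S,\ \ \sup(y\cap\theta)\in A_{y\cap H_\lambda}\}.$$

Call $W\subseteq H_\theta$ *$\omega$-closed* if $\sup b\in W$ for every nonempty countable $b\subseteq W\cap\theta$.

**Lemma 2.** *Let $S\subseteq[H_\lambda]^\omega$ be stationary.*

1. *$S^*$ is stationary.*
2. *Suppose $S^*$ reflects to $W$, and $\sup(y\cap\theta)\in W$ for all $y\in S^*\cap[W]^\omega$. Then $S$ reflects internally to $W\cap H_\lambda$. In particular this holds whenever $S^*$ reflects to an $\omega$-closed $W$.*

*Proof.* (1) Let $\mathfrak A$ be any expansion of $\mathfrak D$. Since $S$ is stationary, there is a countable $M\prec H_\chi$ containing $\mathfrak A,H_\lambda,\theta$ with $x=M\cap H_\lambda\in S$. Apply Lemma 1 with $X=H_\lambda$, and choose $\beta\in C\cap A_x$. The range of the resulting embedding is an elementary substructure of $\mathfrak A$ and belongs to $S^*$.

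(2) We have $W\prec\mathfrak D$. So for every $y\in S^*\cap[W]^\omega$,
$$y\cap H_\lambda=d(\sup(y\cap\theta))\in W\cap H_\lambda.$$
These sets $y\cap H_\lambda$ belong to $S$ and form a stationary subset of $[W\cap H_\lambda]^\omega$. ∎

**Lemma 3.** *Every internally unbounded $W\prec H_\theta$ is $\omega$-closed.*

*Proof.* Let $b\subseteq W\cap\theta$ be countable with supremum $\beta$. We may assume $\beta\notin b$. Choose $c\in W\cap[W]^\omega$ with $b\subseteq c$. If $c\cap\theta\subseteq\beta$, then $\beta=\sup(c\cap\theta)\in W$. Otherwise let $\eta$ be the least ordinal in $c\setminus\beta$. Then $\eta\in W$, and so $\beta=\sup(c\cap\eta)\in W$. ∎

*Proof of Theorem A.* It suffices to derive $\mathsf{RP}^k_{\rm int}$ from $\mathsf{RP}^k_{\rm IU}$. Let $S_i\subseteq[H_\lambda]^\omega$ be stationary for $i<k$. By Lemma 2(1) the sets $S_i^*$ are stationary, so they all reflect to one internally unbounded $W\subseteq H_\theta$. Then $W\prec\mathfrak D$, so $W$ is $\omega$-closed by Lemma 3. By Lemma 2(2), every $S_i$ reflects internally to $W\cap H_\lambda$. ∎

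The same coding shows that a model of $\mathsf{WRP}$ without Axiom R must have additional reflection of another kind.

**Proposition 4.** *Suppose $\mathsf{WRP}$ holds and Axiom R fails. Then for all sufficiently large regular $\theta$ and every stationary $A\subseteq\theta\cap\operatorname{cof}(\omega)$, there is $\eta<\theta$ of cofinality at least $\omega_2$ such that $A\cap\eta$ is stationary in $\eta$.*

*Proof.* Fix a stationary $S\subseteq[H_\lambda]^\omega$ that does not reflect internally. Let $\theta>|H_\lambda|$ be regular and suppose $A$ is a counterexample. Choose the sets $A_x$ to partition $A$, so that $A=\operatorname{dom}d$. By $\mathsf{WRP}$, $S^*$ reflects to some $W\prec\mathfrak D$. By Lemma 2(2), there is $y\in S^*\cap[W]^\omega$ with $\beta=\sup(y\cap\theta)\notin W$.

Choose $y'\in S^*\cap[W]^\omega$ with $y\subseteq y'$ and $y'\cap\omega_1\ne y\cap\omega_1$. Since the $A_x$ are disjoint, $\sup(y'\cap\theta)>\beta$. So there is a least ordinal $\eta\in W$ above $\beta$, and $\sup(W\cap\eta)=\beta<\eta$.

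As $\omega_1\subseteq W\prec H_\theta$, this implies $\operatorname{cf}\eta\ge\omega_2$. By elementarity, $W$ contains a club $c\subseteq\eta$ disjoint from $A$. But $c\cap W$ is cofinal in $\beta$, so $\beta\in c\cap A$, a contradiction. ∎

## 4. Proof of Theorem B

We construct one stationary set that reflects only to $\omega$-closed sets. Its stationarity is a diagonal form of the Foreman–Magidor theorem on mutual stationarity [FM], and we adapt their tree argument.

Let $\theta\geq\omega_2$ be regular, and let $K$ be the set of regular cardinals in $[\omega_2,\theta]$. For $y\subseteq H_\theta$ write $K(y)=K\cap(y\cup\{\theta\})$. For each $\mu\in K$ fix pairwise disjoint stationary sets $E^\mu_\delta\subseteq\mu\cap\operatorname{cof}(\omega)$, for $\delta<\omega_1$.

Let $P$ be the set of countable $y\prec H_\theta$ for which there is $\delta<\omega_1$ such that
$$y\cap\omega_1\subseteq\delta\qquad\text{and}\qquad\sup(y\cap\mu)\in E^\mu_\delta\ \text{ for all }\mu\in K(y).$$

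**Lemma 5.** *If $P$ reflects to $W$, then $W$ is $\omega$-closed.*

*Proof.* We have $W\prec H_\theta$. Let $\mu\in K(W)$, and suppose $\sup(W\cap\mu)$ has cofinality $\omega$. Then all sufficiently large $y\in P\cap[W]^\omega$ have the same supremum at $\mu$, hence the same witness $\delta$. This is impossible because $\omega_1\subseteq W$. So $\sup(W\cap\mu)$ has cofinality $\omega_1$ for all $\mu\in K(W)$.

Suppose $\beta\notin W$ is the supremum of a countable subset of $W\cap\theta$. The case $\mu=\theta$ shows that there is a least ordinal $\eta\in W$ above $\beta$. As in Proposition 4, $\sup(W\cap\eta)=\beta$ and $\mu=\operatorname{cf}\eta\in K(W)$. An increasing cofinal map $\mu\to\eta$ belonging to $W$ sends $W\cap\mu$ cofinally into $W\cap\eta$. Hence $\operatorname{cf}\beta=\omega_1$, a contradiction. ∎

**Lemma 6.** *$P$ is stationary.*

*Proof.* Let $\mathfrak A$ be an expansion of $(H_\theta,\in)$ with Skolem functions. For a sequence $s$ of ordinals below $\theta$, let $h(s)$ be the Skolem hull of its range. By bookkeeping, assign to each $s\in\theta^{<\omega}$ a *label* $\mu(s)\in K(h(s))$ so that, for every $b\in\theta^\omega$, each member of $K(h(b))$ labels infinitely many initial segments of $b$.

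By a *tree* we mean a tree of finite sequences extending a fixed root, in which the set of $\xi$ such that $s^\frown\xi$ is a successor of the node $s$ is either a one-element subset of $\mu(s)$ or an unbounded subset of $\mu(s)$. In the second case $s$ is *large*.

The games below are closed for II, and their rules depend only on the current node. Call a node *safe* if I has no winning strategy from it. We regard strategies for I as functions of the current node, with value $0$ at nodes where they give no instruction.

**Claim 1.** There are $\delta<\omega_1$ and a tree $U_0$ with empty root such that every $s\in U_0$ is large and satisfies $h(s)\cap\omega_1\subseteq\delta$.

For $\delta<\omega_1$ consider this game. At the node $s$, player I names an ordinal below $\mu(s)$, and II extends $s$ by a larger ordinal below $\mu(s)$. She loses on reaching a node with $h(s)\cap\omega_1\not\subseteq\delta$.

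Suppose I has a winning strategy for every $\delta$. All labels are regular and at least $\omega_2$, so II can play above all these strategies at once. The resulting branch $b$ has $h(b)\cap\omega_1\subseteq\delta$ for some $\delta$, and so defeats the strategy for that $\delta$. Hence for some $\delta$ the empty node is safe. The nodes all of whose initial segments are safe form the required tree.

Fix this $\delta$.

**Claim 2.** Let $\mu\in K$, and let $U$ be a tree in which all nodes labelled $\mu$ are large. There are $\beta\in E^\mu_\delta$ and a subtree $U'$ with the same root such that:

- nodes of $U'$ that are large in $U$ and not labelled $\mu$ remain large in $U'$;
- $\sup(h(b)\cap\mu)=\beta$ for every branch $b$ of $U'$ on which the label $\mu$ occurs infinitely often.

For $\beta\in E^\mu_\delta$ play on $U$, starting at the root. There are three kinds of nodes $s$.

1. If $s$ is not large or $\mu(s)<\mu$, then I chooses a successor.
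2. If $s$ is large and $\mu(s)>\mu$, then I names an ordinal below $\mu(s)$, and II chooses a successor with a larger last entry.
3. If $\mu(s)=\mu$, then I names an ordinal below $\beta$, and II chooses a successor with a larger last entry.

Player II loses on reaching a node with $h(s)\cap\mu\not\subseteq\beta$.

Suppose I has a winning strategy $\sigma_\beta$ for every $\beta\in E^\mu_\delta$. Choose $N\prec H_\chi$ containing $\mathfrak A$, $U$, $\mu$, the labelling and the sequence of strategies, with $N\cap\mu=\beta\in E^\mu_\delta$. Against $\sigma_\beta$, player II can keep the current node $s$ in $N$:

- In case 1, all successors of $s$ belong to $N$.
- In case 2, the ordinal $\sup_{\beta'}\sigma_{\beta'}(s)$ is below $\mu(s)$ and belongs to $N$. She chooses a successor in $N$ above it.
- In case 3, the ordinal named by I belongs to $N$. She chooses a successor in $N$ above it.

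Then $h(s)\cap\mu\subseteq N\cap\mu=\beta$ throughout the play, a contradiction.

So the root is safe for some $\beta\in E^\mu_\delta$. Fix an increasing sequence $\langle\beta_m:m<\omega\rangle$ cofinal in $\beta$. Build $U'$ upward from the root. In cases 1 and 2 keep all safe successors. In case 3 keep one safe successor with last entry above $\beta_{|s|}$. At a safe node, all successors are safe in case 1, and unboundedly many are safe in case 2. This proves Claim 2.

Now construct trees $U_m$ with roots $t_m$ of length $m$, starting from $U_0$. We maintain that every node of $U_m$ whose label is not among $\mu(t_0),\dots,\mu(t_{m-1})$ is large. If $\mu(t_m)$ is a new label, first shrink $U_m$ by Claim 2 for that label. Then choose a successor $t_{m+1}$ of $t_m$ in the resulting tree, and let $U_{m+1}$ be the part of that tree extending $t_{m+1}$.

Let $b=\bigcup_m t_m$ and $y=h(b)\prec\mathfrak A$. Then $y\cap\omega_1\subseteq\delta$. Every $\mu\in K(y)$ occurs infinitely often as a label on $b$, and Claim 2 was applied at its first occurrence. So $\sup(y\cap\mu)\in E^\mu_\delta$, and $y\in P$. ∎

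*Proof of Theorem B.* Let $S_i\subseteq[H_\lambda]^\omega$ be stationary for $i<k$, and choose $\theta$ as in Section 3. By $\mathsf{WRP}^{k+1}$, the set $P$ and all the sets $S_i^*$ reflect to one $W\subseteq H_\theta$. By Lemma 5, $W$ is $\omega$-closed. By Lemma 2(2), every $S_i$ reflects internally to $W\cap H_\lambda$. ∎

## 5. Proof of Theorem C

Fix $2\le n<\omega$, put $\lambda=\omega_n$ and $\theta=\omega_{n+1}$, and assume $\mathsf{WRP}(\theta)$. Then $\mathsf{WRP}(\omega_2)$ holds, and this implies $2^\omega\le\omega_2$ by a theorem of Todorcevic (see [J, Chapter 37]). Hence $\lambda^\omega=\lambda<\theta$, so Lemma 1 applies with $X=\lambda$.

Fix a large regular $\chi$ and a well-order $<^*$ of $H_\chi$. Write $\operatorname{Sk}$ for the Skolem hull in $\mathfrak H=(H_\chi,\in,<^*)$. When $x\cap\omega_1$ is an ordinal, we denote it by $\delta_x$.

### 5.1. Recognizing the earlier terms of a filtration

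Let $\langle x_i\rangle$ be a filtration of a subset of $\lambda$. We show that a typical $x_j$ determines the ideal generated by the earlier $x_i$, up to finitely many possibilities. This is where we use $\lambda<\aleph_\omega$.

For $t\subseteq\{2,\dots,n\}$ and $w\subseteq\lambda$ of size at most $\omega_1$, put $N^t_n(w)=\operatorname{Sk}(w)$. For $k=n,\dots,2$ put
$$N^t_{k-1}(w)=\begin{cases}\operatorname{Sk}\big(N^t_k(w)\cup\{\sup(N^t_k(w)\cap\omega_k)\}\big)&\text{if }k\in t,\\ N^t_k(w)&\text{if }k\notin t.\end{cases}$$
For countable $x\subseteq\lambda$ define
$$J^t(x)=\{z\subseteq x:\ z\subseteq c\text{ for some countable }c\in N^t_1(x)\}.$$

The *pattern* of an $\aleph_1$-set $W\subseteq\lambda$ is the set $t$ such that, for $2\le k\le n$,
$$k\in t\iff\operatorname{cf}\sup(N^t_k(W)\cap\omega_k)=\omega.$$
Downward recursion on $k$ shows that there is exactly one such $t$.

**Lemma 7.** *Let $W\subseteq\lambda$ have pattern $t$ and filtration $\langle x_i:i<\omega_1\rangle$. For club many $j$,*
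$$J^t(x_j)=\{z:\ z\subseteq x_i\text{ for some }i<j\}.$$

*Proof.* Write $N_k=N^t_k(W)$ and $p=\{\sup(N_k\cap\omega_k):k\in t\}$. Thus $N_1=\operatorname{Sk}(W\cup p)$. Each member of $p$ has countable cofinality. By downward induction on $k$, the construction starting from $x_i$ adjoins these same ordinals for all sufficiently large $i$. So $N^t_1(x_i)=\operatorname{Sk}(x_i\cup p)$ for all sufficiently large $i$.

We claim, by induction on $1\le k\le n$, that every countable $z\subseteq N_k\cap\omega_k$ is contained in a countable member of $N_1$. For $k=1$ this holds because $\omega_1\subseteq W$.

For $k\ge2$, the definition of the pattern gives $\gamma\in N_{k-1}\cap\omega_k$ with $z\subseteq\gamma$. Take an injection $e:\gamma\to\omega_{k-1}$ in $N_{k-1}$. By induction, $e[z]\subseteq c$ for some countable $c\in N_1$. Then $z\subseteq e^{-1}[c]\in N_1$, proving the claim.

Consequently each $x_i$ is contained in a countable member of some $\operatorname{Sk}(x_{i'}\cup p)$. Conversely, for each countable $c\in\operatorname{Sk}(x_i\cup p)$, the set $c\cap W$ is contained in some $x_{i'}$. Every sufficiently large limit ordinal $j$ closed under these choices of $i'$ is as required. ∎

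### 5.2. An almost disjoint family

The use of a family with disjointifiable initial segments follows ideas of Shelah; compare [Sh] and [CFM].

Since $\lambda$ is regular, there is a sequence $\langle B_\xi:\xi<\theta\rangle$ of unbounded subsets of $\lambda$ with pairwise bounded intersections. For each $\gamma<\theta$ there is $f_\gamma:\gamma\to\lambda$ such that the sets $B_\xi\setminus f_\gamma(\xi)$, for $\xi<\gamma$, are pairwise disjoint. To obtain it, enumerate $\gamma$ in type at most $\lambda$ and bound the intersections of each set with the earlier ones. Take all these objects to be $<^*$-least.

Let $r_\gamma$ be the partial function from $\lambda$ to $\gamma$ that sends each member of $B_\xi\setminus f_\gamma(\xi)$ to $\xi$. For $z\subseteq\lambda$ with no largest element, put
$$I(z)=\{\xi<\theta:\ B_\xi\cap z\text{ is cofinal in }z\}.$$

**Lemma 8.** *Let $N\prec\mathfrak H$ and $\gamma\in N\cap\theta$, and let $z$ be a cofinal subset of $N\cap\lambda$. Then $I(z)\cap N\cap\gamma\subseteq r_\gamma[z]$.*

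*Proof.* If $\xi\in I(z)\cap N\cap\gamma$, then $f_\gamma(\xi)\in N\cap\lambda$. So $B_\xi\cap z$ has an element above $f_\gamma(\xi)$, and $r_\gamma$ sends that element to $\xi$. ∎

### 5.3. A stationary set that does not reflect

Suppose toward a contradiction that $S\subseteq[\lambda]^\omega$ witnesses the failure of $\mathsf{RP}(\lambda)$. We may assume that every $x\in S$ has no largest element and satisfies $x\cap\omega_1\in\omega_1$. Then every $W$ to which $S$ reflects has no largest element, and $\operatorname{cf}\sup W=\omega$.

Go through the finitely many $t\subseteq\{2,\dots,n\}$ in turn. If some stationary subset of $S$ reflects to no set of pattern $t$, replace $S$ by that subset. At the end we have a set $\mathcal P$ of patterns with the following properties.

- Every set to which $S$ reflects has its pattern in $\mathcal P$.
- For each $t\in\mathcal P$, every stationary subset of $S$ reflects to a set of pattern $t$.

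**Lemma 9.** *Let $\gamma<\theta$, and let $D\subseteq\theta$ be countable. For all but nonstationarily many $x\in S$, the following hold for every $t\in\mathcal P$:*

- (a) *some $z\in J^t(x)$ is cofinal in $x$ and satisfies $D\subseteq I(z)$;*
- (b) *$\operatorname{otp}(r_\gamma[z])<\delta_x$ for every $z\in J^t(x)$.*

*Proof.* Otherwise there are $t\in\mathcal P$ and a stationary $S'\subseteq S$ such that each $x\in S'$ fails (a) or (b) for $t$. Intersecting with a club, we may assume $D\subseteq I(x)$ for all $x\in S'$. Reflect $S'$ to a set $W$ of pattern $t$, with filtration $\langle x_i\rangle$.

Then $D\subseteq I(W)$. Since $D$ is countable and $\operatorname{cf}\sup W=\omega$, some $x_i$ is cofinal in $W$ and satisfies $D\subseteq I(x_i)$. Also, for club many $j$, we have $\operatorname{otp}(r_\gamma[x_{i'}])<\delta_{x_j}$ for all $i'<j$. By Lemma 7, $x_j$ satisfies both (a) and (b) for club many $j$. This contradicts the choice of $W$. ∎

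Fix pairwise disjoint stationary sets $E_\delta\subseteq\theta\cap\operatorname{cof}(\omega)$, for $\delta<\omega_1$. Let $T$ consist of those $y\in[\theta]^\omega$ such that, with $x=y\cap\lambda$:

1. $\operatorname{Sk}(y)\cap\theta=y$ and $x\in S$.
2. For each $t\in\mathcal P$ there is $z\in J^t(x)$, cofinal in $x$, such that $I(z)\cap y$ is cofinal in $y$.
3. For each $t\in\mathcal P$ and each $z\in J^t(x)$ cofinal in $x$, we have $\operatorname{otp}(I(z)\cap y)<\delta_x$.
4. $\sup y\in E_{\delta_x}$.

**Lemma 10.** *$T$ is stationary.*

*Proof.* Let $\mathfrak A$ be a structure on $\theta$. Expand it to include the ordering, the binary relation "$\nu\in B_\xi$", and the restrictions to $\theta$ of all Skolem terms of $\mathfrak H$, with values outside $\theta$ replaced by $0$.

Choose $Z\prec\mathfrak H$ of size $\lambda$, with $\mathfrak A\in Z$ and $\lambda\subseteq Z$, such that the ordinal $\gamma=Z\cap\theta$ has cofinality $\omega$. Let $D$ be a countable cofinal subset of $\gamma$. By Lemma 9, there is a countable $M\prec\mathfrak H$ containing $\mathfrak A,\gamma,D$ such that $x=M\cap\lambda$ belongs to $S$ and satisfies (a) and (b) for all $t\in\mathcal P$.

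Let $y_0=M\cap\gamma=(M\cap Z)\cap\theta$. It satisfies condition 2 by (a), because $D\subseteq y_0$. It satisfies condition 3 by (b) and Lemma 8 applied to $M$.

Now $M\cap Z\prec\mathfrak H$ contains $\mathfrak A$. By Lemma 1 there is an elementary $\pi:\mathfrak A{\restriction}y_0\to\mathfrak A$, fixing $x$ pointwise, whose range $y$ satisfies $y\cap\lambda=x$ and $\sup y\in E_{\delta_x}$. So $y\prec\mathfrak A$, and $y$ satisfies conditions 1 and 4.

The map $\pi$ preserves order, and $B_{\pi(\xi)}\cap x=B_\xi\cap x$ for all $\xi\in y_0$. Hence $\pi[I(z)\cap y_0]=I(z)\cap y$ for every cofinal $z\subseteq x$. Thus conditions 2 and 3 pass from $y_0$ to $y$, and $y\in T$. ∎

**Lemma 11.** *$T$ reflects to no $\aleph_1$-set.*

*Proof.* Suppose $T$ reflects to $Y\subseteq\theta$, with filtration $\langle y_j\rangle$. Put $W=Y\cap\lambda$ and $x_j=y_j\cap\lambda$. Let $R$ be the stationary set $\{j:y_j\in T\}$.

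By condition 1, $\operatorname{Sk}(Y)\cap\theta=Y$ and $S$ reflects to $W$. So the pattern $t$ of $W$ belongs to $\mathcal P$. By condition 4, $\sup y_j$ is not eventually constant on $R$. Therefore
$$\operatorname{cf}\sup Y=\omega_1.$$

Shrink $R$ so that it lies in the club given by Lemma 7. For $j\in R$, let $z_j\in J^t(x_j)$ witness condition 2. By Lemma 7 and Fodor's lemma, there is a single $i$ such that $z_j\subseteq x_i$ for stationarily many $j\in R$ above $i$.

For each such $j$, the set $x_i$ is cofinal in $x_j$, and $I(z_j)\subseteq I(x_i)$. It follows that $x_i$ is cofinal in $W$ and that
$$B=I(x_i)\cap Y$$
is cofinal in $Y$.

By Lemma 8 applied to $\operatorname{Sk}(Y)$, the set $B\cap\gamma$ is countable for each $\gamma\in Y$. Since $\operatorname{cf}\sup Y=\omega_1$, the order type of $B$ is exactly $\omega_1$. Hence
$$\operatorname{otp}(B\cap y_j)=\delta_{x_j}\qquad\text{for club many }j.$$

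Choose such a $j\in R$ above $i$. Then $x_i\in J^t(x_j)$ is cofinal in $x_j$, and $I(x_i)\cap y_j$ has order type $\delta_{x_j}$. This contradicts condition 3. ∎

Lemmas 10 and 11 contradict $\mathsf{WRP}(\theta)$. This proves Theorem C. ∎
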